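# The sharp competitive ratio of online weighted non-crossing matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Points with weights in $[1,U]$ arrive online in the plane and are to be matched by non-crossing segments. Boyar, Kamali, Larsen, Lavasani, Li and Pankratov showed that the best deterministic competitive ratio lies between $\Omega(2^{-2\sqrt{\log U}})$ and $O(2^{-\sqrt{\log U}})$. We determine it up to a factor $1+o(1)$: it is asymptotic to $\frac{1}{2e}\sqrt{\log U}\,2^{-\sqrt{2\log U}}$. For unrestricted weights, we also show that the best deterministic ratio with revocation is exactly $1/2$, and we lower the upper bound for randomized algorithms from $6/7$ to $3/7$.

## 1. Introduction

### The problem

An input is a sequence of an even number of points in the plane, no three collinear, each with a positive weight. Its length is not announced. When a point arrives, the algorithm either leaves it *free* or matches it to an earlier free point. The segments joining matched pairs, called *edges*, must be pairwise disjoint. Edges are permanent.

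Let $\mathrm{ALG}$ be the total weight of the matched points and $W$ the total weight of all points. A non-crossing perfect matching always exists, so the offline optimum is $W$. An algorithm is *$c$-competitive* if there is a constant $K$ such that $\mathrm{ALG}\ge cW-K$ on every input. For randomized algorithms we use $\mathbb E[\mathrm{ALG}]$, and the adversary is oblivious.

In the *restricted* problem all weights lie in $[1,U]$, the algorithm knows $U$, and $K$ may depend on $U$. Let $\rho(U)$ be the supremum of the ratios of deterministic algorithms for this problem. In the *revocable* model the algorithm may delete one edge when a point arrives, freeing both endpoints, before it processes the new point. These are the definitions of [1]. Throughout, $\log$ has base 2.

### Previous results

For unit weights, Bose et al. [2] showed that the best deterministic ratio is $2/3$. Kamali, Nikbakht and Sajadpour [4] showed that randomization does better. Li and Lin [5] recently proved that the best randomized ratio for unit weights lies between $0.67034$ and $6/7$.

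Boyar et al. [1] introduced the weighted problem and asked for the gaps in their bounds to be closed. The table lists the best bounds we know of.

| Setting | Best algorithm | Best upper bound | This paper |
|---|---|---|---|
| Deterministic, weights in $[1,U]$ | $\Omega(2^{-2\sqrt{\log U}})$ [1] | $O(2^{-\sqrt{\log U}})$ [1] | exact asymptotics |
| Deterministic, revocable, any weights | $0.2862$ [1] | $2/3$ [1] | exactly $1/2$ |
| Randomized, any weights | $1/3$ [1] | $6/7$ [5], improving $16/17$ [1] | at most $3/7$ |

### New results

Our main theorem improves both bounds on $\rho(U)$ and makes them meet, including the leading constant.

**Theorem 1.** As $U\to\infty$,
$$
\rho(U)=\left(1+O\!\left(\frac{(\log\log U)^2}{\sqrt{\log U}}\right)\right)\frac{\sqrt{\log U}}{2e}\;2^{-\sqrt{2\log U}} .
$$
The upper bound holds even if all points lie on a circle.

**Theorem 2.** In the revocable model with unrestricted weights, there is a deterministic algorithm with $\mathrm{ALG}\ge W/2$ on every input. No deterministic algorithm is $c$-competitive for any $c>1/2$.

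**Theorem 3.** Let $c_{\rm w}$ and $c_{\rm u}$ be the suprema of the randomized competitive ratios, without revocation, for unrestricted weights and for unit weights respectively. Then $c_{\rm w}\le c_{\rm u}/2$.

The three proofs are self-contained. The numerical bound $c_{\rm w}\le 3/7$ follows from Theorem 3 and the theorem of Li and Lin [5] that $c_{\rm u}\le 6/7$.

### Method

We keep three ideas from earlier work: partitioning the plane into convex cells [1, 2], matching along a line that splits the free points of a cell evenly [1], and an adversary that presents increasing weights on a circle [1].

Define the *size* of a cell to be one more than its number of free points. If an arriving point is left free, the size of its cell grows by one. If it is matched, a cell of size $s$ splits into two cells whose sizes sum to $s$.

Our algorithm replaces the weight classes of [1] by a threshold $\theta(s)$ for each size. A cell of size $s$ can then absorb weight at most $\Phi(s)=\sum_{j\ge s}\theta(j)$ before its next match. To obtain ratio about $1/R$, each match must pay for the two cells it creates, which suggests the relation $R\,\theta(s)\approx2\Phi(s/2)$. The algorithm uses an approximate solution built from exponentials. The adversary uses one built from truncated powers, and it continues on both sides of an edge.

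This relation resembles the recurrence for binary partitions in Mahler's partition problem [3], and the product in (2) below is a truncated generating function for them. We use no result from that theory.

## 2. Reduction of Theorem 1 to two propositions

Put
$$
\Lambda(r)=\frac{r^2}{2}+r\log\frac re-\frac{3r}{2}.
$$
There is an absolute constant $C$ such that the following statements hold for all sufficiently large real $R$, where $r=\log R$.

**Proposition A.** If $\log U\le\Lambda(r)-C\log^2r$, then $\rho(U)\ge \dfrac1{(1+2/r)R}$.

**Proposition B.** If $\log U\ge\Lambda(r)+C\log^2r$, then $\rho(U)\le \dfrac1R$.

*Proof of Theorem 1.* Let $\lambda=\sqrt{2\log U}$, $g=\log\frac{\lambda}{2\sqrt2\,e}$ and $r_0=\lambda-g$. Then
$$
\Lambda(r_0)=\frac{(\lambda-g)^2}{2}+(\lambda-g)\Bigl(g+\log\frac{r_0}{\lambda}\Bigr)=\log U+O(\log^2\lambda).
$$
For large $U$ we have $\Lambda'(r)\ge\lambda/2$ whenever $|r-r_0|\le1$. So for a large enough constant $C'$, Proposition A applies with $r=r_0+C'\log^2\lambda/\lambda$, and Proposition B applies with $r=r_0-C'\log^2\lambda/\lambda$. Hence
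$$
\rho(U)=\bigl(1+O(\log^2\lambda/\lambda)\bigr)\,2^{-r_0}.
$$
Finally, $2^{-r_0}=\frac{\lambda}{2\sqrt2\,e}2^{-\lambda}=\frac{\sqrt{\log U}}{2e}2^{-\sqrt{2\log U}}$. ∎

In Sections 3 and 4, $R$ is sufficiently large and all implied constants are absolute.

## 3. The algorithm: proof of Proposition A

We use a standard halving lemma.

**Lemma 4.** Let $Q$ be a set of $m\ge1$ points and let $p\notin Q$, with no three points of $Q\cup\{p\}$ collinear. There is $q\in Q$ such that each open side of the line $pq$ contains at least $\mu=\lfloor (m-1)/2\rfloor$ points of $Q$.

*Proof.* Rotate a directed line about $p$. In positions that avoid $Q$, count the points of $Q$ on its left. The count changes by exactly one each time the line passes a point, so we may start at a count $k\neq m/2$. After half a turn the count is $m-k$.

One of $k$ and $m-k$ is at most $\mu$, and the other is at least $\mu+1$. So at some moment the count moves between $\mu$ and $\mu+1$. The line then passes through a point $q\in Q$, with $\mu$ points strictly on its left and $m-1-\mu\ge\mu$ strictly on its right. ∎

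**Thresholds.** Let $N=\lceil r\rceil$ and $z_n=\exp(-N/2^{n+1})$, so that $z_{n+1}^2=z_n$. Define
$$
B_0=Ue^N,\qquad B_{n+1}=\frac{2B_n}{R(1-z_n)} .
$$
For integers $s\ge1$ put
$$
\theta(s)=\sum_{n=0}^{N-1}B_nz_n^{s+1},\qquad
\Phi(s)=\sum_{j\ge s}\theta(j)=\sum_{n=0}^{N-1}\frac{B_nz_n^{s+1}}{1-z_n}.
$$
Then $\theta(1)\ge B_0z_0^2=U$. For $s\ge2$, the inequality $\lfloor s/2\rfloor+1\ge(s+1)/2$ gives
$$
2\Phi(\lfloor s/2\rfloor)\le\sum_{n=0}^{N-1}\frac{2B_n}{1-z_n}\,z_{n+1}^{s+1}
=R\sum_{n=1}^{N}B_nz_n^{s+1}\le R\bigl(\theta(s)+B_N\bigr).\tag{1}
$$

**The algorithm.** Maintain a family of disjoint open convex cells, initially just the whole plane. Suppose a point $p$ of weight $w$ arrives in a cell of size $s$.

* If $w\le\theta(s)$, leave $p$ free.
* If $w>\theta(s)$, then $s\ge2$, because $\theta(1)\ge U$. Apply Lemma 4 to the $s-1$ free points of the cell, match $p$ to the resulting point $q$, and cut the cell along the line $pq$. The two new cells have sizes $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$.

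By general position, no other input point lies on a cutting line. Each new edge lies in an open cell that is disjoint from all earlier edges, so the matching is non-crossing.

**Analysis.** Let $\Psi\ge0$ be the sum of $\Phi(\text{size})$ over all cells. Initially $\Psi=\Phi(1)$. If $p$ is left free, then
$$
w+\Delta\Psi=w-\theta(s)\le0.
$$
If $p$ is matched, then (1), $w>\theta(s)$ and $w\ge1$ give
$$
w+\Delta\Psi\le w+2\Phi(\lfloor s/2\rfloor)\le(1+R+RB_N)\,w .
$$
Summing over all arrivals,
$$
W\le(1+R+RB_N)\,\mathrm{ALG}+\Phi(1).
$$
The term $\Phi(1)$ does not depend on the input. It therefore suffices to show that $B_N\le1/r$, since then $1+R+RB_N\le(1+2/r)R$.

Using $1/(1-e^{-x})\le(1+x)/x$ for $x>0$, we get
$$
B_N=Ue^N\Bigl(\frac2R\Bigr)^N\prod_{n=0}^{N-1}\frac1{1-z_n}
\le Ue^N\Bigl(\frac2R\Bigr)^N\prod_{j=1}^N\frac{2^j}{N}\Bigl(1+\frac N{2^j}\Bigr).\tag{2}
$$
The factors $1+N/2^j$ with $j\le\log N$ are each at most $N+1$, and the others have product at most $e^2$. Hence
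$$
\begin{aligned}
\log B_N&\le\log U-Nr+\frac{N^2}{2}+\frac{3N}2-N\log\frac Ne+O(\log^2N)\\
&=\log U-\Lambda(r)+O(\log^2r).
\end{aligned}
$$
If $C$ is large enough, the hypothesis of Proposition A makes this at most $-\log r$. ∎

## 4. The adversary: proof of Proposition B

All points are placed on one circle. In this section the *cells* are the regions into which the algorithm's edges cut the disc. Every cell has an arc of the circle on its boundary. A point presented on such an arc can be matched only to a free point of the same cell, so play in one cell does not change any other cell. Sizes behave as described in the introduction.

The adversary's *gain* over a period of play is
$$
(\text{weight presented in the period})-R\cdot(\text{weight of the points that become matched in the period}).
$$
Gains add over consecutive periods. A nonnegative gain over the whole input means that $\mathrm{ALG}\le W/R$. Put
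$$
\varepsilon=\frac1r,\qquad \ell=\ln r,\qquad \kappa=\frac1{\varepsilon^2R}\le1 .
$$

**Definition.** For an integer $s\ge1$ and a real $0<v\le U$, let $\mathrm{Win}(s,v)$ be the following statement.

> In any cell of size at most $s$ whose free points each weigh at most $\kappa v$, the adversary can force a gain of at least $v$ by presenting finitely many points in that cell, with weights in $[\kappa v,U]$.

This property is *monotone*: $\mathrm{Win}(s,v)$ implies $\mathrm{Win}(s',v')$ for $1\le s'\le s$ and $0<v'\le v$. The definition permits weights below 1, but we will finally apply it with $\kappa v\ge1$.

Our goal is $\mathrm{Win}(S,4R)$ for some $S\ge4R$. We reach it by roughly doubling the size about $r$ times. A coarse step handles the first and last $O(\log r)$ doublings. A sharp step handles all the others.

### 4.1 The coarse step

**Lemma 5.** Suppose $\mathrm{Win}(s,v)$ holds and $h$ is an integer with $1\le h\le\min(s,\varepsilon^2R)$. Then $\mathrm{Win}\bigl(2s+2-h,\ hv/(4R)\bigr)$ holds.

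*Proof.* Let $w=v/(4R)$ and $v'=hw$. Then $\kappa v'\le w\le\kappa v\le U$. In a cell as in $\mathrm{Win}(2s+2-h,v')$, present points of weight $w$ until one is matched or $h$ have been presented. If none is matched, the gain is $v'$.

Otherwise the matched pair weighs at most $2w$, and the cell had size at most $2s+1$ just before the last arrival. So one of the new cells has size at most $s$, and its free points each weigh at most $w\le\kappa v$. Apply $\mathrm{Win}(s,v)$ there. The total gain is at least $v-2Rw=v/2\ge v'$, and all weights used lie in $[\kappa v',U]$. ∎

A point of weight $U$ presented in a cell with no free point stays free, so $\mathrm{Win}(1,U)$ holds. Applying Lemma 5 repeatedly with $h=1$ gives
$$
\mathrm{Win}\bigl(2^{n+1}-1,\ U/(4R)^n\bigr)\qquad\text{for all }n\ge0.\tag{3}
$$

### 4.2 The sharp step

Let $t_n=2^{n+1}$ and $d=\lceil12\ell\rceil$. Let $M$ be the largest integer with $t_M\le\varepsilon^{12}R$. Then $d<M\le r$ and $M=r-O(\log r)$. Define
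$$
A_d=\frac U{(4R)^d},\qquad
A_n=\frac{1-\varepsilon}{1+4\varepsilon}\cdot\frac{2t_n}{Rn}\,A_{n-1}\quad(d<n\le M),
$$
and, for real $x\ge0$,
$$
V_n(x)=A_n\bigl(\max\{0,\,1-x/t_n\}\bigr)^n .
$$
Each $V_n$ is convex and nonincreasing. For $d<n\le M$ we have $A_n\le\varepsilon^{12}A_{n-1}$. In particular, every $A_n$ is at most $U$.

**Lemma 6.** $\mathrm{Win}(s,V_n(s))$ holds for all integers $d\le n\le M$ and $1\le s<t_n$.

*Proof.* We use induction on $n$. The case $n=d$ follows from (3) and monotonicity. Let $n>d$, and write $t=t_n$, $V=V_{n-1}$ and $v=V_n(s)$.

**Case 1: $s/t<3\ell/n$.** Since $n>12\ell$, we have $2s/t<1/2$, and in particular $s<t_{n-1}$. Using $1-y\ge e^{-2y}$ on $[0,1/2]$,
$$
V(s)=A_{n-1}(1-2s/t)^{n-1}\ge A_{n-1}e^{-12\ell}=\varepsilon^{12}A_{n-1}\ge A_n\ge v .
$$
The claim follows from the induction hypothesis and monotonicity.

**Case 2: $s/t\ge3\ell/n$.** Put $D=t-s$ and $\delta=1-\varepsilon^{1/n}$, so that $0<\delta\le\ell/n<1/12$. For the integers $0\le i<\delta D$, define
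$$
w_i=\frac{2}{(1+4\varepsilon)R}\,V\Bigl(\frac{s+i}2\Bigr)
=\frac{2A_{n-1}}{(1+4\varepsilon)R}\Bigl(\frac{D-i}{t}\Bigr)^{n-1}.
$$

*Estimates on the weights.* Since $(1-\delta)^n=\varepsilon$,
$$
\varepsilon w_0\le w_i\le w_0\le U.\tag{4}
$$
Also,
$$
\sum_i(D-i)^{n-1}\ge\int_0^{\delta D}(D-x)^{n-1}\,dx=\frac{(1-\varepsilon)D^n}{n}.
$$
By the definition of $A_n$, this gives
$$
\sum_iw_i\ge A_n(D/t)^n=v.\tag{5}
$$
The sum has at most $t$ terms. So $v\le tw_0\le\varepsilon^{11}Rw_i$ for every $i$, and in particular
$$
v\le\varepsilon Rw_i\qquad\text{and}\qquad\kappa v\le\varepsilon w_i .\tag{6}
$$
Thus every $w_i$ lies in $[\kappa v,U]$.

*The strategy.* Take a cell as in $\mathrm{Win}(s,v)$, and choose an arc $\Gamma$ on its boundary that contains no earlier point. Present points of weights $w_0,w_1,\dots$ on $\Gamma$ until one is matched or the list is exhausted. If none is matched, the gain is at least $v$ by (5).

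Otherwise, suppose the point with index $i$ is matched on arrival to a point $q$ of weight $w(q)$. The cell splits into cells of sizes $a\le b$, with $a+b\le s+i$. Every free point in these cells weighs at most $w_0$.

In a new cell of size $x\in\{a,b\}$, the adversary can gain at least $V(x)-\varepsilon Rw_i$, as follows.

* If $\kappa V(x)\ge w_0$, then $x<t_{n-1}$, and the induction hypothesis gives a gain of at least $V(x)$. The weights used are at least $\kappa V(x)\ge w_0\ge\kappa v$.
* Otherwise $V(x)<\varepsilon^2Rw_0\le\varepsilon Rw_i$ by (4), and it suffices to present nothing.

Playing in both cells, the adversary obtains a total gain of at least
$$
V(a)+V(b)-2\varepsilon Rw_i-R\bigl(w_i+w(q)\bigr).
$$
By (6), this is at least $v$ provided that
$$
V(a)+V(b)\ge R\bigl((1+3\varepsilon)w_i+w(q)\bigr).\tag{7}
$$

*Proof of (7) when $q\notin\Gamma$.* Here $q$ was one of the original free points of the cell, so $w(q)\le\kappa v\le\varepsilon w_i$. Since $V$ is convex and nonincreasing,
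$$
V(a)+V(b)\ge2V\Bigl(\frac{s+i}2\Bigr)=(1+4\varepsilon)Rw_i .
$$
This gives (7).

*Proof of (7) when $q\in\Gamma$.* Here one new cell is bounded by the new edge and a part of $\Gamma$. It has at most $i-1$ free points, so $a\le i<\delta D$. By the assumption of Case 2,
$$
\frac{t-2a}{D}\ge\frac tD-2\delta\ge1+\frac st-\frac{2\ell}n\ge1+\frac\ell n .
$$
Therefore
$$
\frac{V(a)}{V(s/2)}=\Bigl(\frac{t-2a}D\Bigr)^{n-1}\ge1+\frac{(n-1)\ell}{n}\ge4 ,
$$
because $R$ is large. So $V(a)\ge2(1+4\varepsilon)Rw_0$. Both $w_i$ and $w(q)$ are at most $w_0$, and (7) follows. ∎

### 4.3 Reaching size $4R$

Let $h=\lfloor t_M/(2M)\rfloor$. Then $R/(8r^{13})\le h\le\varepsilon^2R$, and
$$
V_M(2h)\ge A_M(1-1/M)^M\ge A_M/4 .
$$
So Lemma 6 gives $\mathrm{Win}(2h,A_M/4)$. Applying Lemma 5 repeatedly with this fixed $h$, together with monotonicity, gives
$$
\mathrm{Win}\Bigl((2^j+1)h,\ \frac{A_M}4\Bigl(\frac h{4R}\Bigr)^j\Bigr)\qquad\text{for all }j\ge0 .
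$$
Take $j=\lceil\log(4R/h)\rceil=O(\log r)$. We obtain $\mathrm{Win}(S,v^*)$ with $S\ge4R$ and $\log v^*\ge\log A_M-O(\log^2r)$.

It remains to estimate
$$
A_M=\frac{U}{4^dR^M}\Bigl(\frac{1-\varepsilon}{1+4\varepsilon}\Bigr)^{M-d}\prod_{n=d+1}^M\frac{2^{n+2}}n .
$$
The middle factor is $\Theta(1)$, since $M\le1/\varepsilon$. Using $d=O(\log r)$, $M=r-O(\log r)$ and Stirling's formula,
$$
\begin{aligned}
\log A_M&=\log U-Mr+\frac{M(M+5)}2-\log M!+O(\log^2r)\\
&=\log U-\frac{r^2}2+\frac{5r}2-r\log\frac re+O(\log^2r)\\
&=\log U-\Lambda(r)+r+O(\log^2r).
\end{aligned}
$$
If $C$ is large enough, the hypothesis of Proposition B gives $v^*\ge4R$. Hence $\mathrm{Win}(S,4R)$ holds.

Since $\kappa\cdot4R=4r^2\ge1$, this strategy uses only weights in $[1,U]$. It applies to every cell of size at most $4R$ whose free points have weight 1.

### 4.4 The complete input

Fix an arbitrarily large integer $T$, and present $T$ points of weight 1. Suppose the algorithm creates $m$ edges. The gain so far is $T-2Rm$. If this is nonnegative, stop.

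Otherwise $m\ge1$, and the sizes of the $m+1$ cells sum to
$$
(T-2m)+(m+1)\le T<2R(m+1).
$$
So at least half of the cells have size at most $4R$. Play $\mathrm{Win}(S,4R)$ in each of these. This gains at least $2R(m+1)$, which makes the total gain nonnegative.

In both cases $\mathrm{ALG}\le W/R$ and $W\ge T$. If the number of points is odd, add one point of weight 1. This increases $\mathrm{ALG}$ by at most $U+1$. Since $T$ is arbitrary, no additive constant permits a ratio above $1/R$. This proves Proposition B and completes the proof of Theorem 1. ∎

## 5. Revocation: proof of Theorem 2

**The algorithm.** Match the first two points. From then on, maintain a partition of the plane into disjoint convex cells, not necessarily open, starting with the whole plane. Each cell satisfies the following invariant.

> The cell contains exactly two matched points $a,b$, which are matched to each other, and at most two free points. Its free points have total weight at most $w(a)+w(b)$. If there are two, they lie on opposite sides of the line $ab$.

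Suppose $p$ arrives in a cell with edge $ab$, where $w(a)\ge w(b)$.

1. *The cell has no free point.* If $w(p)>w(b)$, revoke $ab$ and match $p$ to $a$. Otherwise leave $p$ free. In both cases the free point is a lightest of the three.

2. *The cell has one free point $x$, and the segments $px$ and $ab$ are disjoint.* Match $p$ to $x$. Split the cell by a line that strictly separates the two segments, assigning the line to either side. Each new cell has one edge and no free point.

3. *The cell has one free point $x$, and $px$ crosses $ab$.* If $w(p)+w(x)>w(a)+w(b)$, revoke $ab$ and match $p$ to $x$. Otherwise leave $p$ free. The free pair weighs no more than the matched pair. Since the segments cross, the free points lie on opposite sides of the line through the matched pair.

4. *The cell has two free points.* One of them, say $x$, lies on the same side of the line $ab$ as $p$. Match $p$ to $x$. Split the cell into its part in the open half-plane containing $p$ and $x$, and its part in the complementary closed half-plane. The first part has the edge $px$ and no free point. The second has the edge $ab$ and one free point, of weight at most $w(a)+w(b)$.

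Each case preserves the invariant, revokes at most one edge, and adds at most one edge, which is incident to $p$. Each convex cell contains exactly one edge, so the edges are disjoint. At least half of the weight in each cell is matched, so $\mathrm{ALG}\ge W/2$.

**Optimality.** Present three points of the same weight $w$ on a circle. If the algorithm now holds an edge $ab$, with $x$ free, present a fourth point $p$ of weight $w$ such that $px$ crosses $ab$. If it holds no edge, present $p$ anywhere on the circle.

The last step can add only an edge incident to $p$, so in both cases the algorithm ends with at most one edge. A $c$-competitive algorithm therefore satisfies $2w\ge4cw-K$ for every $w>0$. Since weights are unrestricted, letting $w\to\infty$ gives $c\le1/2$. ∎

## 6. Randomization: proof of Theorem 3

Rapidly increasing weights force a $c$-competitive algorithm to match a point on arrival with probability nearly $c$, and each such match covers two points. However, inputs have even length, so this applies only to points in even positions. We fill the odd positions with dummy points, after arranging that the algorithm can rarely use them.

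Let $\mathcal A$ be a randomized algorithm with $\mathbb E[\mathrm{ALG}]\ge cW-K$ on all weighted inputs, where $c>0$ and $K\ge0$. Fix $\eta>0$.

**Step 1: a place for the dummy points.** Say that a matching *screens* a pair $(X,Z)$ of disjoint open discs if every segment from $X$ to $Z$ meets one of its edges. Let $\beta$ be the supremum, over all inputs and all such pairs, of the probability that the matching of $\mathcal A$ on the input screens the pair. Fix an input $\sigma$ and a pair $(X,Z)$ for which this probability is at least $\beta-\eta$.

Take two segments from $X$ to $Z$ that cross properly. Small discs around their endpoints give $X_1,X_2\subset X$ and $Z_1,Z_2\subset Z$ such that every segment from $X_1$ to $Z_1$ crosses every segment from $X_2$ to $Z_2$.

Consider any input extending $\sigma$. Let $E$ be the event that, after $\sigma$, the algorithm creates an edge between $X_1$ and $Z_1$. This event is disjoint from the event that $(X,Z)$ is screened at the end of $\sigma$. Either event implies that $(X_2,Z_2)$ is screened at the end of the extended input. So $\beta-\eta+\Pr[E]\le\beta$, that is,
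$$
\Pr[E]\le\eta.\tag{8}
$$

**Step 2: finitely many unit-weight inputs.** Let $\mathcal F$ be a finite family of unit-weight inputs. Choose a similarity $\tau$ that maps all their points into $X_1$, and choose dummy points $y_1,y_2,\ldots\in Z_1$. With generic choices, the sequence
$$
\sigma,\ y_1,\ \tau(p_1),\ y_2,\ \tau(p_2),\ \ldots,\ y_n,\ \tau(p_n)\tag{9}
$$
is in general position for every $(p_1,\dots,p_n)\in\mathcal F$. Give each $y_i$ weight 1. Give $\tau(p_i)$ weight $u_i=(W_i+K)/\eta$, where $W_i$ is the total weight preceding it in (9). These weights depend only on $i$.

Define an online algorithm $\mathcal B$ for the inputs in $\mathcal F$. It simulates $\mathcal A$ on (9), and it matches $p_i$ to $p_j$ whenever $\mathcal A$ matches $\tau(p_i)$ to $\tau(p_j)$. If its input ceases to be a prefix of a member of $\mathcal F$, it makes no further matches.

Let $P_i$ be the probability that $\mathcal A$ matches $\tau(p_i)$ on arrival. The prefix of (9) ending at $\tau(p_i)$ has even length, so it is a valid input. Hence $P_iu_i+W_i\ge cu_i-K$, which gives $P_i\ge c-\eta$.

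By (8), $\tau(p_i)$ is matched to a dummy point with probability at most $\eta$. At most $|\sigma|$ edges use points of $\sigma$. So $\mathcal B$ creates at least $(c-2\eta)n-|\sigma|$ edges in expectation. Thus, on every input in $\mathcal F$ with $n$ points,
$$
\mathbb E[\text{number of matched points}]\ge2(c-2\eta)\,n-2|\sigma|.\tag{10}
$$

**Step 3: all unit-weight inputs.** The constants in (10) do not depend on $\mathcal F$. The behaviour of a randomized algorithm is specified by giving, for each history of points and earlier moves, a conditional distribution on the finitely many legal moves. These specifications form a product of simplices, which is compact by Tychonoff's theorem.

For a fixed input, the left side of (10) is a polynomial in finitely many coordinates, so (10) defines a closed set of specifications. By Step 2, any finitely many of these closed sets have a common point. Hence a single algorithm satisfies (10) on all unit-weight inputs.

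It follows that $c_{\rm u}\ge2(c-2\eta)$. Letting $\eta\to0$ and taking the supremum over $c$ gives $c_{\rm u}\ge2c_{\rm w}$. ∎

Together with [1] and [5], this yields $1/3\le c_{\rm w}\le3/7$. By Theorem 2, revocation is therefore strictly more powerful than randomization for unrestricted weights. The exact value of $c_{\rm w}$ remains open.
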